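\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Span}{span}
\newcommand{\In}{\mathrm{In}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
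\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dq}{/\!\!/}

\title{Birational Classification of Orbifolds with a Given Function Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the proper Deligne--Mumford models of an arbitrary function field up to birational equivalence in the sense of Kresch and Tschinkel. No group action or toroidal structure is assumed, and there is no restriction on the dimension, the characteristic or the generic stabilizer. The classes correspond to certain open and closed sets of inertia elements in an absolute Galois group. For tame orbifolds, the orders of the stabilizers along divisorial valuations form a complete invariant, and we determine its possible values: every tame orbifold of dimension $n$ is birational to a root stack along $n$ divisors. In characteristic zero, the set of classes is a colimit of sets of sublattice colorings. The toric classification of Schmitt and the classification of compactified Jacobians by Feusi and Molcho describe single terms of this colimit.
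\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two varieties are birational exactly when their function fields are isomorphic. For an orbifold, the function field is only a first invariant. Following Kresch and Tschinkel \cite{KT1,KT2}, two Deligne--Mumford (DM) stacks $\cX$ and $\cX'$ are called birationally equivalent if they fit in a diagram
\[
\begin{tikzcd}
& \cW \ar[ld] \ar[rd] & \\ \cX & & \cX'
\end{tikzcd}
\]
of proper, birational and representable morphisms. Representability forbids erasing a stabilizer, so that one birational class of varieties carries infinitely many classes of orbifolds. The classification of orbifolds thus has a classical part, which is the classification of function fields, and a new part, which is to describe all orbifolds with a given function field.

The second problem is raised in the introduction of \cite{FM}. Beyond dimension one, the solutions known to us require a group action. Schmitt \cite{Schmitt} showed that the equivariant birational classes of toric orbifolds are sublattice colorings. Feusi and Molcho \cite{FM} interpreted these colorings in logarithmic geometry and extended the classification to equivariant toroidal compactifications of families of tori and of Jacobians. In both cases the group supplies one piecewise linear space on which all the orbifolds can be compared.

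The purpose of this paper is to treat every function field, without a group. The place of the piecewise linear space is taken by the set of inertia elements in the absolute Galois group. This works equally well in positive and mixed characteristic, where stabilizers may be wild and resolution of singularities is not available.

\subsection{Our results}

Let $S$ be an integral separated scheme of finite type over a field or over $\ZZ$, and let $K$ be a finitely generated extension of its function field. Let $\cG$ be a DM gerbe of finite type over $K$. The case of orbifolds over a field $k$ is $S=\Spec k$, $\cG=\Spec K$.

\begin{definition}
A \emph{model} of $\cG$ is a normal integral DM stack, proper over $S$, with an identification of its generic gerbe with $\cG$. A morphism of models is an $S$-morphism inducing the identity of $\cG$. Two models are \emph{equivalent} if a third model has representable morphisms to both. We write $\Bir(\cG/S)$ for the set of equivalence classes, and $\Bir(K/S)$ if $\cG=\Spec K$.
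\end{definition}

Morphisms of models are proper and birational, and normalization is representable. Hence the birational classes over $S$ of normal proper DM stacks with generic gerbe isomorphic to $\cG$ are the orbits of $\Aut(\cG/S)$ on $\Bir(\cG/S)$. The classifications of \cite{Schmitt,FM} also concern models, since their morphisms restrict to the identity on the group.

Fix a separable closure $\Omega$ of $K$, and let $\Pi$ be the \'etale fundamental group of $\cG$. It is an extension
\[
1\to Z\to \Pi\to \Gal(\Omega/K)\to 1
\]
by the finite generic stabilizer $Z$. For a valuation $w$ of $\Omega$ with a center on $S$, let $I_w\subseteq\Pi$ be its inertia group, consisting of the elements which preserve the valuation ring and act trivially on the residue field. Put
\[
\In:=\bigcup_w I_w\subseteq \Pi .
\]

\begin{definition}\label{def:admissible}
A subset $H\subseteq\In$ is \emph{admissible} if:
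\begin{itemize}
\item $H$ is open and closed in $\In$ and is stable under conjugation by $\Pi$.
\item $H\cap I_w$ is a subgroup for every $w$.
\item $H\cap Z=\{1\}$.
\end{itemize}
\end{definition}

An admissible set is given by finite data. When $\cG=\Spec K$, one takes a finite Galois extension $L/K$ and a union of conjugacy classes in $\Gal(L/K)$ which meets every inertia group in a subgroup, and $H$ is its preimage in $\In$.

If $\cX$ is a model, the point $\Spec\Omega\to\cX$ extends over the valuation ring of $w$. The action of $I_w$ on this extension gives a homomorphism $\rho_w$ from $I_w$ to the stabilizer of the image of the closed point. Our main result is the following.

\begin{theorem}\label{thm:main}
For every model $\cX$ there is a unique subset $H(\cX)\subseteq \In$ with $H(\cX)\cap I_w=\ker\rho_w$ for all $w$. The assignment $\cX\mapsto H(\cX)$ induces a bijection
\[
\Bir(\cG/S)\ \xrightarrow{\ \sim\ }\ \{\textup{admissible subsets of }\In\}.
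\]
Moreover, two models are equivalent as soon as the kernels of their homomorphisms $\rho_w$ agree for all divisorial $w$.
\end{theorem}

Now let $S$ be a scheme over a field $k$, let $\cG=\Spec K$, and let $n$ be the transcendence degree of $K/k$. A model is \emph{tame} if the orders of its stabilizers are invertible in $k$, which is automatic in characteristic zero. For a divisorial valuation $v$ of $K$, with value group $\ZZ$ and an extension $w$ to $\Omega$, put
\[
r_{\cX}(v):=[I_w:\ker\rho_w].
\]
This is the order of the generic stabilizer of the divisor $v$ on any equivalent model on which it appears. In the tame case the classification becomes numerical.

\begin{theorem}\label{thm:tame}
\begin{enumerate}
\item Two tame models $\cX,\cX'$ are equivalent if and only if $r_{\cX}=r_{\cX'}$.
\item A function $r$ on the divisorial valuations of $K$ comes from a tame model if and only if there are a model $X$ which is a scheme, effective Cartier divisors $E_1,\dots,E_n$ on $X$, and an integer $m\ge 1$ invertible in $k$, such that
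\[
r(v)=\frac{m}{\gcd\bigl(m,v(E_1),\dots,v(E_n)\bigr)}\qquad\text{for all }v .
\]
The class is then represented by the normalization of the stack of $m$-th roots of $E_1,\dots,E_n$.
\end{enumerate}
\end{theorem}

The divisors $E_i$ need not be reduced or irreducible. We in fact determine how many of them a given class requires. This gives the following normal form, whose second part is the orbifold version of the fact that every variety is birational to a hypersurface.

\begin{corollary}\label{cor:normal}
Let $\cX$ be a smooth proper orbifold over an algebraically closed field of characteristic zero. Let $d$ be the least integer such that every abelian subgroup of every stabilizer of $\cX$ is generated by $d$ elements.
\begin{enumerate}
\item $\cX$ is birationally equivalent to a quotient $[Y/\Gm^d]$ with $Y$ smooth and quasi-projective, and to no quotient by a torus of smaller rank.
\item $\cX$ is birationally equivalent to a hypersurface in a weighted projective stack if and only if $d\le 1$. The weights can then be taken to be $(1,m,\dots,m)$.
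\end{enumerate}
\end{corollary}

In characteristic zero the answer can also be given in the language of \cite{Schmitt,FM}. A smooth scheme model $X$ with a simple normal crossings divisor $D$ has a cone complex $\Sigma(X,D)$, and a divisorial valuation $v$ determines a lattice point $\trop(v)$ in it. Let $\Col(X,D)$ be the set of sublattice colorings of this complex, viewed as sets of lattice points (Definition \ref{def:sublattice}).

\begin{theorem}\label{thm:trop}
If $k$ is algebraically closed of characteristic zero, there is a bijection
\[
\varinjlim_{(X,D)}\Col(X,D)\ \xrightarrow{\ \sim\ }\ \Bir(K/S),
\]
which sends a coloring $C$ to the class with $r(v)=\min\{a\ge 1: a\cdot\trop(v)\in C\}$.
\end{theorem}

It may be surprising that a Galois group can see the walls of a fan. The following example shows how this happens.

\begin{example}\label{ex:weighted}
Let $K=\mathbb{C}(x,y)$ and let $\cX$ be the stacky weighted blowup of $\PP^2$ at $x=y=0$ with weights $(1,2)$. Then $r_{\cX}(v)=2$ if $v(y)$ is odd and $0<v(y)<2v(x)$, and $r_{\cX}(v)=1$ otherwise. When $v(y)$ is odd, the first inequality says that $v(1+y)$ is even and the second says that $v(y+x^2)$ is odd. So $H(\cX)$ consists of the inertia elements whose image in
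\[
\Gal\Bigl(K\bigl(\sqrt{y},\sqrt{1+y},\sqrt{y+x^2}\bigr)/K\Bigr)=\{\pm1\}^3
\]
is different from $(-1,1,-1)$. These seven elements do not form a subgroup, but they meet every inertia group in one.

By contrast, $\Gal(K(\sqrt x,\sqrt y)/K)$ is itself the inertia group of a valuation of rank two, so the complement of $(-1,-1)$ is not admissible. Hence no orbifold has $r(v)=2$ when $v(x)$ and $v(y)$ are both odd and $r(v)=1$ otherwise. (Both deductions use the density of divisorial inertia, Proposition \ref{prop:density}.)
\end{example}

To forget the identification of the function field, one must still divide by $\Aut(K/S)$. For a rational field this is a Cremona group, and we do not determine its orbits. In Section \ref{sec:unmarked} we take the quotient for abelian fibrations, and classify all orbifolds with the function field of the universal Jacobian of genus at least $24$, as abstract stacks. We also show that Schmitt's invariant does not survive forgetting the torus.

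Several earlier ideas enter our work. In dimension one, Theorem \ref{thm:main} recovers the description of wild orbifold curves by the branch data of Kumar and Parameswaran \cite{KP}. Stack structures on a fixed variety are studied in \cite{Kumar,GS}. Multiplicities on all divisorial valuations appear in Abramovich's constellations and firmaments \cite{Abramovich} and in the b-log pairs of \cite{Chan}, and the number $r_{\cX}(v)$ occurs in the valuative criterion of Bresciani and Vistoli \cite{BV}. Bergh's divisorialification \cite{Bergh,BR} produces toroidal models which are torus quotients; the new point in Corollary \ref{cor:normal} is the optimal rank. The Burnside groups of \cite{KT1,KT2} receive invariants of orbifolds, and the finest of them remembers the birational type, but they do not list the types over a given field. That the inertia elements form a closed set in which the divisorial ones are dense is due to Pop \cite{Pop}; we include proofs in the form we need. Finally, our construction of stacks relies on the theory of coarsenings of Abramovich, Temkin, W{\l}odarczyk and Rydh \cite{ATW}.

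\subsection{Organization of the paper}
Section \ref{sec:invariant} constructs $H(\cX)$, and Section \ref{sec:corresp} proves Theorem \ref{thm:main} together with a criterion for resolving a rational map of stacks. Section \ref{sec:tame} treats the tame case, and Section \ref{sec:trop} compares it with sublattice colorings. Section \ref{sec:unmarked} contains the applications.

\subsection{Conventions}
\begin{itemize}
\item A \emph{scheme model} of a finite extension $L$ of $K$ is a normal integral proper $S$-scheme with function field $L$. We assume that these have positive dimension.
\item For $L$ algebraic over $K$, we write $\Val(L)$ for the set of valuations of $L$, of any rank, with a center on $S$. It includes the trivial valuation. The ring, value group and residue field of $w$ are $V_w$, $\Gamma_w$ and $\kappa(w)$. We say that $u$ \emph{coarsens} $w$ if $V_u\supseteq V_w$.
\item The sets $\{v:v(f)\ge0\}$ generate the Zariski topology on $\Val(K)$. This space is the limit of the scheme models of $K$, so it is spectral \cite[VI, \S17]{ZS}.
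\item A valuation is \emph{divisorial} if it is the order along a prime divisor of a scheme model. This property is preserved by extension and restriction along finite field extensions. A valuation of $\Omega$ is called divisorial if its restriction to $K$ is.
\item We use ramification theory as in \cite[Chapter 5]{EP}. In particular, in a tower of normal extensions, inertia groups map onto inertia groups.
\item Stabilizers are taken at geometric points. A morphism of DM stacks is representable if and only if it is injective on stabilizers.
\end{itemize}

\section{From models to inertia elements}\label{sec:invariant}

We compare models by mapping quotient stacks to them. If $N\subseteq\Pi$ is an open normal subgroup with $N\cap Z=\{1\}$, then $\cG=[\Spec L/G]$ for $G=\Pi/N$ and $L=\Omega^N$. We write $\pr:\Pi\to G$ for the projection.

\begin{definition}
A \emph{chart} is a pair $(Y,G)$, where $G$ is such a quotient and $Y$ is a scheme model of $L$ to which the action of $G$ extends. A chart $(Y',G')$ \emph{refines} $(Y,G)$ if $N'\subseteq N$ and the rational map $Y'\dashrightarrow Y$ is a morphism.

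A \emph{target} is a DM stack $\cZ$, proper over $S$, with an $S$-morphism $\cG\to\cZ$. In particular every model is a target.
\end{definition}

If $Y_0$ is any scheme model of $L$, the normalization of the closure of $\Spec L$ in the product over $S$ of the $G$-conjugates of $Y_0$ is a chart dominating $Y_0$. So the charts form a directed system, and $\varprojlim Y=\Val(\Omega)$. The ring $V_w$ is the union of the local rings of the centers of $w$. For each chart, $[Y/G]$ is a model.

\begin{lemma}\label{lem:chart}
Let $\cZ$ be a target. For all sufficiently fine charts, $\cG\to\cZ$ extends to a morphism $[Y/G]\to\cZ$, uniquely up to unique $2$-isomorphism.
\end{lemma}

\begin{proof}
For existence, we may replace $\cZ$ by the reduced closure of the image of $\cG$. By \cite[Th\'eor\`eme 16.6]{LMB}, there is a finite, surjective and generically \'etale morphism $T\to\cZ$ from a scheme. The point $\Spec\Omega\to\cG\to\cZ$ lifts to $T$, and the lift is defined over some $L=\Omega^N$. Since $T$ is proper over $S$, the lift extends to a chart $Y$. We obtain $f:Y\to\cZ$.

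For $g\in G$, the morphism $\cG\to\cZ$ gives an isomorphism $f\circ g\cong f$ at the generic point. The scheme of such isomorphisms is finite over $Y$ and $Y$ is normal, so the isomorphism extends uniquely over $Y$. Uniqueness gives the cocycle condition, so $f$ descends to $[Y/G]$. The same argument, applied to two extensions, proves the last assertion.
\end{proof}

For $g\in G$, let $Y^g\subseteq Y$ be the fixed subscheme. A point $y$ lies in $Y^g$ if and only if $g$ fixes $y$ and acts trivially on $\kappa(y)$. The group $G_y=\{g:y\in Y^g\}$ is the stabilizer of $[Y/G]$ at $y$. Put
\[
\Fix(Y,G):=\bigsqcup_{g\in G}Y^g ,
\]
so that $[\Fix(Y,G)/G]$ is the inertia stack of $[Y/G]$. The description of $V_w$ as a union of local rings shows that
\[
\cI:=\varprojlim_{(Y,G)}\Fix(Y,G)=\{(w,g): w\in\Val(\Omega),\ g\in I_w\}.
\]
We give $\cI$ the limit of the constructible topologies. It is then compact Hausdorff, and its projection to $\Pi$ is continuous with image $\In$. In particular, $\In$ is closed in $\Pi$.

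Let $\cZ$ be a target and choose a chart as in Lemma \ref{lem:chart}. If $w$ has center $y\in Y$, with image $z$ in $\cZ$, we define $\rho_w$ as the composite $I_w\to G_y\to\Aut(z)$. Let
\[
\cN(\cZ)\subseteq\Fix(Y,G)
\]
be the preimage of the unit section of the inertia stack of $\cZ$. This section is open and closed, because the inertia of $\cZ$ is unramified and separated. Hence $\cN(\cZ)$ is Zariski open and closed. It is stable under $G$ and compatible with refinement of charts. Its preimage in $\cI$ is the set of $(w,g)$ with $g\in\ker\rho_w$.

\begin{proposition}\label{prop:invariant}
For each target $\cZ$ there is a unique subset $H(\cZ)\subseteq\In$ with $H(\cZ)\cap I_w=\ker\rho_w$ for all $w$. It is open and closed in $\In$ and stable under conjugation, and it is admissible if $\cZ$ is a model. A morphism of targets $\cZ\to\cZ'$ gives $H(\cZ)\subseteq H(\cZ')$, with equality if the morphism is representable.
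\end{proposition}

An element of $\Pi$ may lie in many inertia groups, and we must show that the condition $\rho_w(g)=1$ does not depend on $w$. This rests on the next lemma.

\begin{lemma}\label{lem:schmidt}
If $g\in I_w\cap I_{w'}$, then $g\in I_u$ for a common coarsening $u$ of $w$ and $w'$.
\end{lemma}

\begin{proof}
We may assume that neither valuation coarsens the other. Let $V_u$ be the ring generated by $V_w$ and $V_{w'}$. It is a valuation ring stable under $g$, and $\kappa(u)$ is separably closed. The images $V,V'$ of $V_w,V_{w'}$ in $\kappa(u)$ are nontrivial valuation rings which generate $\kappa(u)$, that is, they are independent.

The closed subgroup generated by $g$ acts continuously on the discrete field $\kappa(u)$. Let $F$ be the fixed field. Then $\kappa(u)$ is a separable closure of $F$, and its Galois group preserves $V$ and $V'$. All extensions of a valuation to a Galois extension are conjugate, so $V\cap F$ and $V'\cap F$ extend uniquely. They are therefore henselian, and they are nontrivial. They are also independent: a nontrivial common coarsening would be henselian, and its unique extension to $\kappa(u)$ would contain both $V$ and $V'$.

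By F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}, a field with two independent nontrivial henselian valuations is separably closed. Hence $F=\kappa(u)$, which means that $g\in I_u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariant}]
Let $g,w,w',u$ be as in Lemma \ref{lem:schmidt}. The centers of $w$, $w'$ and $u$ all lie in $Y^{\pr(g)}$, and the center of $u$ specializes to the other two. So $(w,g)$ and $(w',g)$ map to the same connected component of $\Fix(Y,G)$. Since $\cN(\cZ)$ is open and closed, $\rho_w(g)=1$ if and only if $\rho_{w'}(g)=1$. Thus $H(\cZ):=\bigcup_w\ker\rho_w$ has the required intersections.

Both $H(\cZ)$ and its complement in $\In$ are images of closed subsets of $\cI$, so both are compact. Stability under conjugation follows from the $G$-stability of $\cN(\cZ)$. For the trivial valuation we have $I_w=Z$, and $\rho_w$ is an isomorphism if $\cZ$ is a model. This proves admissibility. The last assertion holds because the homomorphism $\rho_w$ of $\cZ'$ is that of $\cZ$ followed by the map on stabilizers.
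\end{proof}

We record one further property, which will be used in Section \ref{sec:tame}.

\begin{lemma}\label{lem:open}
Let $H,H'$ be admissible. The set of $v\in\Val(K)$ such that $H\cap I_w=H'\cap I_w$ for the extensions $w$ of $v$ is Zariski open.
\end{lemma}

\begin{proof}
Its complement is the image of the compact set of $(w,g)\in\cI$ with $g$ in the symmetric difference of $H$ and $H'$. So the complement is closed in the constructible topology. It is also stable under specialization. Indeed, if $v$ coarsens $v'$, then $w$ coarsens an extension $w'$ of $v'$, and $I_w\subseteq I_{w'}$. A subset of a spectral space with these two properties is closed \cite[Tag 0903]{Stacks}.
\end{proof}

\section{Galois correspondence theorem}\label{sec:corresp}

\subsection{Uniqueness and existence of models}

We use the following operation, which removes part of the stabilizers of a stack. See \cite[Section 2 and Appendix A]{ATW}, and also \cite[Section 2]{BR}.

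\begin{theorem}[Abramovich--Temkin--W{\l}odarczyk, Rydh]\label{thm:coarsening}
Let $\cY$ be a DM stack with finite inertia and let $\cN$ be an open and closed subgroup of its inertia stack. There is a morphism $\cY\to\cY\dq\cN$ to a DM stack with the same coarse space, which is surjective on stabilizers with kernel $\cN$. Every morphism from $\cY$ to a DM stack which kills $\cN$ factors through it. \'Etale locally on the coarse space it has the form
\[
[U/\Gamma]\to[(U/\Gamma_0)/(\Gamma/\Gamma_0)],
\]
with $U$ affine, $\Gamma$ a stabilizer of $\cY$ and $\Gamma_0\subseteq\Gamma$ the fiber of $\cN$.
\end{theorem}

The subgroup $\cN$ need not be flat. Suppose that $\cY$ is a model and that $\cN$ is trivial at the generic point. The local description shows that $\cY\dq\cN$ is normal, proper over $S$ and generically isomorphic to $\cY$. It is therefore again a model.

\begin{proposition}\label{prop:unique}
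Let $\cX$ be a model and $\cZ$ a target.
\begin{enumerate}
\item There is a representable morphism of models $\cW\to\cX$ such that $\cG\to\cZ$ extends to $\cW$ if and only if $H(\cX)\subseteq H(\cZ)$.
\item If $\cZ$ is a model, it is equivalent to $\cX$ if and only if $H(\cX)=H(\cZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both conditions are necessary by Proposition \ref{prop:invariant}. Suppose that $H(\cX)\subseteq H(\cZ)$, and choose a chart mapping to $\cX$ and to $\cZ$. The open and closed set $\cN(\cX)\setminus\cN(\cZ)$ has empty preimage in $\cI$. A cofiltered limit of nonempty compact Hausdorff spaces is nonempty, so this set has empty preimage in some finer chart. We may thus assume that $\cN(\cX)\subseteq\cN(\cZ)$.

Put $\cW:=[Y/G]\dq\cN(\cX)$. This is a model, and it maps to $\cX$ and to $\cZ$ by Theorem \ref{thm:coarsening}. Its stabilizers are the quotients of the groups $G_y$ by the kernels of their maps to the stabilizers of $\cX$. Hence $\cW\to\cX$ is representable. If $H(\cX)=H(\cZ)$, we can arrange in the same way that $\cN(\cX)=\cN(\cZ)$, and then $\cW\to\cZ$ is representable as well.
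\end{proof}

\begin{proposition}\label{prop:exist}
Every admissible subset of $\In$ is of the form $H(\cX)$ for a model $\cX$.
\end{proposition}

Admissibility is a condition on inertia groups of valuations, while the stabilizers of a chart may be larger. The following lemma removes this difference.

\begin{lemma}\label{lem:goodchart}
Every chart has a refinement $(Y,G)$, with the same group $G$, such that each $G_y$ is contained in $\pr(I_w)$ for some $w\in\Val(\Omega)$.
\end{lemma}

\begin{proof}
Let $B\subseteq G$ be a subgroup contained in no $\pr(I_w)$, and put $Y^B=\bigcap_{g\in B}Y^g$. Consider the limit of the sets $Y^B$ over all charts with group $G$. A point of this limit is a valuation of $L$ whose ring is stable under $B$, with trivial action on the residue field. For an extension $w$ of it to $\Omega$ we would have $B\subseteq\pr(I_w)$. So the limit is empty, and by compactness $Y^B=\emptyset$ for all sufficiently fine $Y$. There are finitely many subgroups $B$, so one $Y$ works for all of them. Since $y\in Y^{G_y}$, no $G_y$ is among these subgroups.
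\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $H$ be admissible. The sets $H$ and $\In\setminus H$ are disjoint and compact, so their images are disjoint in a sufficiently large finite quotient $G$ of $\Pi$. With $A=\pr(H)$ we then have
\[
H=\In\cap\pr^{-1}(A).
\]
The set $A$ is stable under conjugation, and $A\cap\pr(I_w)=\pr(H\cap I_w)$ is a subgroup for all $w$.

Choose a chart $(Y,G)$ as in Lemma \ref{lem:goodchart}. Then $A\cap G_y$ is a subgroup for every $y\in Y$. Hence
\[
\cN:=\Bigl[\bigsqcup_{g\in A}Y^g\Big/G\Bigr]
\]
is an open and closed subgroup of the inertia stack of $[Y/G]$. Here stability under multiplication can be checked on points, because $\cN$ is open. Its generic fiber is $\pr(H\cap Z)=\{1\}$, so $\cX:=[Y/G]\dq\cN$ is a model. An element $g\in I_w$ is killed by $\rho_w$ exactly when $\pr(g)\in A$. Thus $H(\cX)=H$.
\end{proof}

\subsection{Divisorial valuations}

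The last assertion of Theorem \ref{thm:main} follows from a version of Pop's density theorem \cite{Pop}.

\begin{proposition}\label{prop:density}
The union of the groups $I_w$ with $w$ divisorial is dense in $\In$.
\end{proposition}

We first treat an automorphism of a regular local ring.

\begin{lemma}\label{lem:weights}
Let $(R,\mathfrak m,\kappa)$ be a regular local ring of dimension $c\ge1$, essentially of finite type over $S$. Let $g$ be an automorphism of $R$ of finite order acting trivially on $\kappa$. Then $g$ lies in the inertia group of a divisorial valuation of the fraction field of $R$.
\end{lemma}

\begin{proof}
Let $e$ be the largest divisor of the order of $g$ which is invertible in $\kappa$, and let $\Phi_e$ be the cyclotomic polynomial. Replace $R$ by a localization at a maximal ideal of the \'etale algebra $R[T]/(\Phi_e)$, on which $g$ acts fixing $T$. A valuation found for this ring restricts to one for the original ring. We may thus assume that $R$ contains a primitive $e$-th root of unity $\zeta$.

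The eigenvalues of $g$ on $\mathfrak m/\mathfrak m^2$ are powers of $\zeta$. So there are regular parameters $x_1,\dots,x_c$ with
\[
g(x_i)-\zeta^{b_i}x_i\in(x_{i+1},\dots,x_c)+\mathfrak m^2 .
\]
Choose positive integers $a_1<\dots<a_c<2a_1$ with $a_i\equiv b_i\pmod e$. Let $J_t$ be the ideal generated by the monomials of weight at least $t$, where $x_i$ has weight $a_i$. The associated graded ring is the weighted polynomial ring $\kappa[X_1,\dots,X_c]$. The filtration defines a divisorial valuation, namely that of the exceptional divisor of the weighted blowup. Its residue field consists of the quotients of homogeneous polynomials of equal degree.

The choice of weights gives $g(x_i)-\zeta^{a_i}x_i\in J_{a_i+1}$. Hence $g$ preserves each $J_t$ and acts on $J_t/J_{t+1}$ by the scalar $\zeta^t$. It therefore preserves the valuation and acts trivially on its residue field.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
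Let $g\in I_w$ and let $(Y,G)$ be a chart with function field $L$. For any valuation $w_1$, the group $\pr(I_{w_1})$ is the full preimage of the inertia group of $w_1|_L$ in $\Gal(L/K)$. So it suffices to show that the image $\bar g\in\Gal(L/K)$ lies in the inertia group of a divisorial valuation of $L$.

By de Jong's theorem on Galois alterations \cite[Theorem 5.13 and Corollary 5.15]{dJ}, there are a regular integral scheme $Y'$ with an action of a finite group $G'$, a surjection $G'\to\Gal(L/K)$, and an equivariant alteration $Y'\to Y$, such that the invariants of $G'$ in the function field $L'$ of $Y'$ are purely inseparable over $K$. Thus $L'/K$ is normal, and we may assume that $G'=\Aut(L'/K)$.

Extend $w|_L$ to a valuation $w'$ of $L'$, and lift $\bar g$ to an element $g'$ of its inertia group. Then $g'$ fixes the center $y'\in Y'$ of $w'$ and acts trivially on $\kappa(y')$. If $y'$ is the generic point, then $\bar g=1$ and any divisorial valuation will do. Otherwise, apply Lemma \ref{lem:weights} to $\mathcal O_{Y',y'}$ and restrict the resulting valuation to $L$.
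\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $H(\cX)$ exists and is admissible by Proposition \ref{prop:invariant}. Propositions \ref{prop:unique} and \ref{prop:exist} give the bijection. By Proposition \ref{prop:density}, two open and closed subsets of $\In$ which agree on all divisorial inertia groups are equal.
\end{proof}

\begin{remark}
By density, the inclusion in Proposition \ref{prop:unique}(1) can also be tested on divisorial valuations. So the only obstructions to resolving a rational map of proper DM stacks by a representable modification are found at divisorial valuations.
\end{remark}

\section{Solution of the tame problem}\label{sec:tame}

In this section $S$ is a scheme over a field $k$, we take $\cG=\Spec K$, and $n$ is the transcendence degree of $K/k$. Let $\QQ'\subseteq\QQ$ be the ring of fractions whose denominator is invertible in $k$.

\subsection{Colorings of the space of valuations}

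Let $\cD$ be the group of functions $v\mapsto D(v)\in\Gamma_v\otimes\QQ'$ on $\Val(K)$ which are Zariski locally of the form $v(f)/m$, with $f\in K^\times$ and $m$ invertible in $k$. Let $\cD_{\ZZ}$ be the subgroup where one can take $m=1$. We will use three elementary facts.
\begin{itemize}
\item By quasi-compactness, each $D\in\cD$ has the form $D(v)=v(E)/m$ for a Cartier divisor $E$ on a scheme model.
\item The conditions $D(v)\ge 0$ and $D(v)=0$ are open.
\item Consequently $\cD$ and $\cD_{\ZZ}$ are stable under pointwise maxima, minima and absolute values.
\end{itemize}

\begin{definition}
Consider a family $\Lambda$ of groups $\Gamma_v\subseteq\Lambda_v\subseteq\Gamma_v\otimes\QQ'$, indexed by $v\in\Val(K)$. We say that $D_1,\dots,D_s\in\cD$ \emph{generate} $\Lambda$ over $U\subseteq \Val(K)$ if
\[
\Lambda_v=\Gamma_v+\ZZ D_1(v)+\dots+\ZZ D_s(v)\qquad\text{for all }v\in U.
\]
We call $\Lambda$ a \emph{coloring} of $K/S$ if it is finitely generated over a neighborhood of every point. Its \emph{rank} is the least $d$ such that each of the finite groups $\Lambda_v/\Gamma_v$ is generated by $d$ elements.
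\end{definition}

Since $\dim_{\QQ}\Gamma_v\otimes\QQ\le n$, every finitely generated subgroup of $\Gamma_v\otimes\QQ$ is generated by $n$ elements. So the rank of a coloring is at most $n$.

\begin{proposition}\label{prop:generators}
A coloring of rank $d$ is generated over all of $\Val(K)$ by $d$ elements of $\cD$.
\end{proposition}

We choose the generators one at a time, as in the method of basic elements for modules \cite{EE}. The operations $\max$ and $\min$ take the place of general linear combinations, and this is why no correction by the dimension is needed. We begin with a gluing lemma.

\begin{lemma}\label{lem:glue}
Let $U_1,\dots,U_s\subseteq\Val(K)$ be nonempty quasi-compact open sets. Let $D_1,\dots,D_s\in\cD$ satisfy $D_i=D_j$ on $U_i\cap U_j$. Then there are $B_i\in\cD_{\ZZ}$ such that $\min_i(D_i+B_i)$ equals $D_j$ on $U_j$ for every $j$.
\end{lemma}

\begin{proof}
Choose a scheme model $X$ on which all $D_i$ are $\QQ$-Cartier divisors and each $U_i$ is the preimage of an open set. After blowing up and normalizing, this open set is the complement of an effective Cartier divisor $F_i$. Then $D_j-D_i$ is supported on $F_i+F_j$. So there is an integer $c$ such that $c(F_i+F_j)-(D_j-D_i)$ is effective for all $i,j$. As $X$ is normal, this divisor is nonnegative at every valuation. On $U_j$ we have $F_j=0$, and hence $D_i+cF_i\ge D_j=D_j+cF_j$. We can take $B_i=cF_i$.
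\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generators}]
Call $D\in\cD$ a section of $\Lambda$ over $U$ if $D(v)\in\Lambda_v$ for all $v\in U$.

Step 1 (Find finitely many global generators): Cover $\Val(K)$ by finitely many nonempty quasi-compact open sets $U_i$ over which $\Lambda$ is finitely generated. Let $P_i\subseteq\cD$ be the subgroup generated by $\cD_{\ZZ}$ and the generators over $U_i$.

Let $D$ be a section over a nonempty quasi-compact open set $U$. At each point of $U\cap U_i$, it has the same value as some element of $P_i$, and hence agrees with that element on a neighborhood. The set $U\cap U_i$ is quasi-compact and contains the trivial valuation. So Lemma \ref{lem:glue} gives a minimum $D'$ of finitely many elements of $P_i$ with $D'=D$ on $U\cap U_i$. This minimum is a section over $U_i$. A second application of the lemma gives an element equal to $D$ on $U$ and to $D'$ on $U_i$, which is a section over $U\cup U_i$.

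Repeating this for all $i$, we find that $D$ agrees on $U$ with a global section. We apply this to the generators over each $U_i$, and obtain global generators $\psi_1,\dots,\psi_s$.

Step 2 (Reduce to one prime): Choose $m$ with $m\psi_i\in\cD_{\ZZ}$ for all $i$. If $\ell^a$ is the exact power of a prime $\ell$ dividing $m$, the elements $(m/\ell^a)\psi_i$ generate a coloring whose quotients are the $\ell$-primary parts of the groups $\Lambda_v/\Gamma_v$. Suppose that $D_{\ell,1},\dots,D_{\ell,d}$ generate this coloring. Then the sums $\sum_\ell D_{\ell,j}$ generate $\Lambda$, because the primary components of an element of a finite abelian group are multiples of that element. We may therefore assume that all $\Lambda_v/\Gamma_v$ are $\ell$-groups.

Step 3 (Study the locus of maximal rank): We construct global sections $D_1,\dots,D_j$, by induction on $j\le d$, such that the $\mathbb F_\ell$-vector spaces
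\[
F_v:=\Lambda_v\big/\bigl(\Gamma_v+\ell\Lambda_v+\ZZ D_1(v)+\dots+\ZZ D_j(v)\bigr)
\]
all have dimension at most $d-j$. For $j=0$ this is the hypothesis. For $j=d$ it gives the proposition, by Nakayama's lemma.

Suppose that $j<d$ sections have been chosen. Let $P\subseteq\cD$ be the subgroup generated by $\cD_{\ZZ}$, the $\ell\psi_i$ and $D_1,\dots,D_j$. Then $F_v$ is the quotient of $\Lambda_v$ by the values at $v$ of the elements of $P$. Let $R_v$ be the kernel of the surjection $\mathbb F_\ell^s\to F_v$ given by the $\psi_i$.

If a combination of the $\psi_i$ agrees with an element of $P$ at $v$, it does so near $v$. Hence $R_v\subseteq R_u$ for all $u$ near $v$. It follows that
\[
W:=\{v:\dim F_v=d-j\}
\]
is closed, and that $R_v$ is locally constant on $W$. In particular, the set $W_i$ of points of $W$ at which $\psi_i$ maps to zero in $F_v$ is closed, and so quasi-compact.

Step 4 (Construct the next generator): By quasi-compactness, there is a nonempty finite set $Q_i\subseteq P$ such that at each point of $W_i$ some element of $Q_i$ agrees with $\psi_i$. Define
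\[
D_{j+1}:=\max_{1\le i\le s}\ \min_{E\in Q_i}\ |\psi_i-E| .
\]
At every $v$ its value is $\pm(\psi_i-E)(v)$ for some $i$ and some $E\in Q_i$, so it is a global section.

Let $v\in W$. The $i$-th term of the maximum is zero at $v$ if $v\in W_i$, and is strictly positive otherwise. Since $F_v\ne0$, there is an $i$ with $v\notin W_i$, and the maximum is attained at such an index. For this index, $D_{j+1}(v)\equiv\pm\psi_i(v)$ is nonzero in $F_v$. Thus adjoining $D_{j+1}$ lowers the dimension at every point of $W$. Outside $W$ the dimension was already at most $d-j-1$, and the induction is complete.
\end{proof}

\subsection{Colorings and tame models}

For $v\in\Val(K)$ with extension $w$, consider the Kummer pairing
\begin{equation}\label{eq:kummer}
I_w\times(\Gamma_v\otimes\QQ')/\Gamma_v\to\Omega^\times,\qquad \bigl(g,\ v(f)/m\bigr)\mapsto g(f^{1/m})/f^{1/m}.
\end{equation}
It identifies the largest quotient of $I_w$ of order prime to the characteristic with the dual of $(\Gamma_v\otimes\QQ')/\Gamma_v$ \cite[Section 5.3]{EP}. For a tame model $\cX$, let $\Lambda(\cX)_v/\Gamma_v$ be the annihilator of $\ker\rho_w$. It does not depend on $w$, it determines $\ker\rho_w$, and it is dual to the image of $\rho_w$.

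\begin{proposition}\label{prop:colorings}
The assignment $\cX\mapsto\Lambda(\cX)$ is a bijection from the equivalence classes of tame models to the colorings of $K/S$. A class whose coloring has rank $d$ is represented by the normalization of a root stack along $d$ effective Cartier divisors on a scheme model.
\end{proposition}

\begin{proof}
We first show that $\Lambda(\cX)$ is a coloring. Fix $v$, and choose $f_1,\dots,f_s$ and $m$ such that the $v(f_i)/m$ generate $\Lambda(\cX)_v/\Gamma_v$. Let $H'$ be the set of inertia elements which fix all $m$-th roots of all $f_i$. It is the intersection of $\In$ with an open normal subgroup, so it is admissible. It agrees with $H(\cX)$ over $v$, and hence over a neighborhood of $v$ by Lemma \ref{lem:open}. By \eqref{eq:kummer}, the functions $u\mapsto u(f_i)/m$ generate $\Lambda(\cX)$ over this neighborhood.

The coloring $\Lambda(\cX)$ and the set $H(\cX)$ determine each other. So the map is well defined and injective by Theorem \ref{thm:main}.

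Now let $\Lambda$ be a coloring of rank $d$, with generators $D_1,\dots,D_d$ given by Proposition \ref{prop:generators}. Choose $m$, invertible in $k$, with $mD_i\in\cD_{\ZZ}$. Adding $\max(0,-mD_i)\in\cD_{\ZZ}$ to $D_i$, we may assume that $D_i\ge0$. Then $D_i=E_i/m$ for effective Cartier divisors $E_i$ on a scheme model $X$. Let $\cR\to X$ be the stack of $m$-th roots of $E_1,\dots,E_d$. Over an affine open $\Spec A$ on which $E_i$ has equation $f_i$, it is
\[
\bigl[\Spec A[t_1,\dots,t_d]/(t_i^m-f_i)\ \big/\ \mu_m^d\bigr].
\]
The stack $\cR$ is proper and flat over $X$ with generic fiber $\Spec K$, so its normalization $\cX$ is a tame model. We have $H(\cX)=H(\cR)$ by Proposition \ref{prop:invariant}. The $V_w$-point of $\cR$ is given by a choice of roots $t_i=f_i^{1/m}$, and $g\in I_w$ acts on it through $(g(t_i)/t_i)_i\in\mu_m^d$. Comparing with \eqref{eq:kummer} gives $\Lambda(\cX)=\Lambda$.
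\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
For divisorial $v$ we have $\Gamma_v=\ZZ$ and $\Lambda(\cX)_v=\frac{1}{r_{\cX}(v)}\ZZ$. So $r_{\cX}(v)$ determines $\ker\rho_w$, and (1) follows from Theorem \ref{thm:main}.

The coloring generated by $E_1/m,\dots,E_n/m$ has
\[
[\Lambda_v:\ZZ]=m/\gcd\bigl(m,v(E_1),\dots,v(E_n)\bigr),
\]
and it is the coloring of the normalized root stack. Every coloring has rank at most $n$, so it is of this form, with some $E_i$ possibly zero. Thus (2) follows from Proposition \ref{prop:colorings} and its proof.
\end{proof}

\begin{remark}
Tameness is necessary in Theorem \ref{thm:tame}(1). In characteristic $p$, consider the stack quotients by $\ZZ/p$ of the smooth projective curves $y^p-y=x$ and $y^p-y=x^{p+1}$. They are models of $k(x)$ with the same function $r$. They are not equivalent, since the two covers have different conductors at infinity.
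\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
Step 1 (Show that $d$ is the rank of $\Lambda(\cX)$): The image of each $\rho_w$ is an abelian subgroup of a stabilizer, so the rank is at most $d$.

Conversely, let $B$ be an abelian subgroup of the stabilizer of a closed point. There is a representable \'etale morphism $[U/B]\to\cX$, with $U$ smooth and connected, such that $B$ fixes a closed point $u\in U$. Choose regular parameters at $u$ which are eigenvectors of $B$. The lexicographic monomial valuation in these parameters is preserved by $B$ and has residue field $k$. So $B$ is its inertia group in $k(U)/k(U)^B$. Embed $k(U)$ in $\Omega$ over $K$ and extend the valuation to $w$. Then $I_w\cap\Gal(\Omega/k(U)^B)$ surjects onto $B$, and this surjection is the restriction of $\rho_w$. Hence $B$ lies in the image of $\rho_w$, and the rank is at least $d$.

Step 2 (Prove the lower bounds): The rank of $\Lambda(\cX)$ can be computed on any equivalent model. The finite stabilizers of a quotient by $\Gm^{e}$, and of its normalization, are generated by $e$ elements. So such a quotient can be birationally equivalent to $\cX$ only if $d\le e$. A substack of a weighted projective stack is the case $e=1$.

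Step 3 (Construct the torus quotient): Let $\cR\to X$ be the root stack along $d$ divisors given by Proposition \ref{prop:colorings}. We may take $X$ smooth and projective. The $d$ tautological line bundles define a $\Gm^d$-torsor over $\cR$. Locally on $X$, its total space is the quotient of an affine scheme by a free action of $\mu_m^d$. The total space is therefore affine over $X$, and so quasi-projective. Let $\cW\to\cR$ be a projective resolution of singularities \cite{Temkin}, and let $Y$ be the pullback of the torsor. Then $Y$ is smooth and quasi-projective, and $\cW=[Y/\Gm^d]$.

Step 4 (Construct the hypersurface): Suppose that $d\le1$, so that the coloring is generated by one element $E/m$. Adding to $E$ a multiple of $m$ times a very ample divisor does not change the coloring. So we may assume that $E$ is very ample, with equation $s_0$. For general sections $s_1,\dots,s_{n+1}$ of $\mathcal O_X(E)$, the map $(s_0:\dots:s_{n+1})$ is a finite birational morphism from $X$ onto a hypersurface $\{F=0\}\subseteq\PP^{n+1}$. The stack of $m$-th roots of the hyperplane $s_0=0$ is $\PP(1,m,\dots,m)$. By base change, $\cR$ has a representable, finite and birational morphism to the hypersurface $F(t^m,s_1,\dots,s_{n+1})=0$ in this stack.
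\end{proof}

\section{Translation to the tropical setting}\label{sec:trop}

We now assume that $k$ is algebraically closed of characteristic zero. An \emph{snc model} is a smooth scheme model $X$ of $K$ with a simple normal crossings divisor $D=\sum D_j$. A morphism $(X',D')\to(X,D)$ is a morphism of models such that the preimage of $D$ lies in $D'$. By Hironaka's theorem the snc models form a directed system.

The complex $\Sigma(X,D)$ has one cone $\sigma=\mathbb R_{\ge0}^J$, with lattice $N_\sigma=\ZZ^J$, for each stratum. Here $J$ is the set of components of $D$ containing the stratum. For a divisorial valuation $v$, the lattice point $\trop(v)=(v(D_j))_{j\in J}$ lies in the cone of the stratum containing the center of $v$. Every primitive lattice point is obtained in this way, from a monomial valuation. A morphism of snc models induces a map of cone complexes compatible with $\trop$.

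\begin{definition}\label{def:sublattice}
A \emph{sublattice coloring} of $\Sigma(X,D)$ is a set $C$ of lattice points with the following property. There is a finite rational subdivision in which each cone $\tau$ has a finite index sublattice $N'_\tau\subseteq N_\tau$ with $C\cap\tau=N'_\tau\cap\tau$.
\end{definition}

This is the form given to Schmitt's notion in \cite{FM}. The preimage of a sublattice coloring under a map of cone complexes is again one. This defines the transition maps in Theorem \ref{thm:trop}.

\begin{proof}[Proof of Theorem \ref{thm:trop}]
Step 1 (Construct a class from $C$): Refine the subdivision so that it is the cone complex of an snc model, obtained from $(X,D)$ by a toroidal modification \cite{KKMS}. This changes neither the lattice points nor $\trop$, so we may assume that the subdivision is trivial.

The lattice $N'_\tau$ is generated by $C\cap\tau$. Hence $N'_{\tau_0}=N'_\tau\cap\Span(\tau_0)$ for a face $\tau_0$ of $\tau$, and the restriction map of dual lattices $M'_\tau\to M'_{\tau_0}$ is surjective. We view the elements of $M'_\tau$ as rational combinations of the $D_j$. For $v\in\Val(K)$ with center in the stratum of $\tau$, put
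\[
\Lambda_v:=\Gamma_v+v(M'_\tau).
\]
Nearby centers lie in the strata of faces of $\tau$. By the surjectivity above, the same formula with the same $\tau$ holds for them. So $\Lambda$ is a coloring of $K/S$, and it defines a class by Proposition \ref{prop:colorings}. For divisorial $v$, the index $[\Lambda_v:\ZZ]$ is the least $a\ge1$ with $a\cdot\trop(v)\in N'_\tau$. This is the stated formula for $r$.

Step 2 (Show that the map is well defined and injective): The formula for $r$ depends only on $C$ and is unchanged when $C$ is pulled back. By Theorem \ref{thm:tame}(1), we obtain a map from the colimit. If $u=\trop(v)$ is a primitive lattice point and $a\ge0$, then $au\in C$ if and only if $r(v)$ divides $a$. So $r$ determines $C$. The map is thus injective on each $\Col(X,D)$, and hence on the directed colimit.

Step 3 (Show surjectivity): Represent a class by $E_1,\dots,E_n$ and $m$ as in Theorem \ref{thm:tame}. Pull the $E_i$ back to an snc model on which they are supported in $D$. They define functions on $\Sigma(X,D)$ which are linear and integral on each cone, with value $v(E_i)$ at $\trop(v)$. The lattice points at which all these functions are divisible by $m$ form a sublattice coloring, which has the required function $r$.
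\end{proof}

\begin{remark}\label{rem:compare}
The cones $(\tau,N'_\tau)$ form a stacky fan in the sense of \cite{GM}. The associated toroidal stack is obtained locally by adjoining the monomials in $M'_\tau\cap\tau^\vee$ and dividing by the dual of $M'_\tau/M_\tau$. By \eqref{eq:kummer} it lies in the class constructed in Step 1. So for a toric orbifold, or for a compactified Jacobian in the sense of \cite{FM}, the set $C=\bigcup_\tau\tau\cap N'_\tau$ is the invariant used in \cite{Schmitt,FM}. Step 2 shows that two such stacks with different invariants remain inequivalent as models when arbitrary correspondences are allowed.
\end{remark}

\section{Jacobians and toric orbifolds without the group action}\label{sec:unmarked}

We now forget the identification of the function field. We start with abelian fibrations over $\mathbb C$. In the following statement, neither the orbifolds nor the correspondences are assumed to be equivariant or toroidal. In its second part they are not even assumed to respect the fibration.

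\begin{corollary}
\begin{enumerate}
\item Let $S$ be a complex variety with function field $F$, let $A$ be an abelian variety over $F$, and let $K=F(A)$. The birational classes over $S$ of orbifolds which are proper over $S$, with function field $F$-isomorphic to $K$, are the orbits of $A(F)\rtimes\Aut(A)$ on the colorings of $K/S$.
\item Let $K$ be the function field of the universal Jacobian of degree zero over $M_g$, with $g\ge24$. The birational classes of proper complex orbifolds with function field isomorphic to $K$ are the colorings of $K/\mathbb C$ up to the involution $-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:colorings}, it remains to compute the automorphisms of $K$. A birational self-map of an abelian variety is a group automorphism followed by a translation, which gives (1).

For (2), we recall why $\Aut(K/\mathbb C)=\{\pm1\}$; compare \cite{BFV}. The variety $M_g$ is of general type \cite{HM,EH}. So its positive-dimensional subvarieties through a very general point are of general type, and are not dominated by abelian varieties. Hence a birational self-map of the universal Jacobian sends general fibers birationally to fibers. A very general Jacobian has endomorphism ring $\ZZ$, and so a unique principal polarization. By Torelli's theorem, the induced map of $M_g$ is the identity. The generic Jacobian has no nonzero rational point \cite{Mestrano} and its automorphisms are $\pm1$, so we conclude as in (1).
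\end{proof}

For toric orbifolds the quotient is much coarser than the one by monomial maps.

\begin{proposition}
There are infinitely many proper toric orbifold surfaces which are birationally equivalent to each other, and whose sublattice colorings lie in distinct $\mathrm{GL}_2(\ZZ)$-orbits.
\end{proposition}

\begin{proof}
Let $\psi(a,b)=\max(0,\min(b,|a|-b))$. For $j\ge0$, put
\[
C_j=\{(a,b)\in\ZZ^2:\ \psi(a,\,b+j\min(0,a))\text{ is even}\}.
\]
These are sublattice colorings. For every valuation $v$ of $k(x,y)$ we have
\[
\psi\bigl(v(x),\,v(y(1+x)^j)\bigr)=\psi\bigl(v(x),\,v(y)+j\min(0,v(x))\bigr).
\]
Indeed, the arguments agree if $v(x)\ne0$, and both sides vanish if $v(x)=0$. So the automorphism $(x,y)\mapsto(x,y(1+x)^j)$ identifies the functions $r$ of $C_0$ and $C_j$. By Theorem \ref{thm:tame} and Remark \ref{rem:compare}, the corresponding toric orbifolds are birationally equivalent.

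The rays through the points of $\ZZ^2\setminus C_j$ are dense in the union of two cones. One is spanned by $(1,0)$ and $(1,1)$, and the other by $(-1,j)$ and $(-1,j+1)$. The largest absolute value of a determinant of two of these four vectors is $j+2$. This number is invariant under $\mathrm{GL}_2(\ZZ)$.
\end{proof}

Finally, over $\QQ$ the Galois group remembers the function field, so that Theorem \ref{thm:main} yields a complete invariant of the orbifold itself.

\begin{corollary}
Let $\cX,\cX'$ be normal integral proper DM stacks over $\QQ$ with trivial generic stabilizers. Let $\Pi,\Pi'$ be the absolute Galois groups of their function fields. Then $\cX$ and $\cX'$ are birationally equivalent if and only if there is an isomorphism of profinite groups $\Pi\to\Pi'$ carrying $H(\cX)$ onto $H(\cX')$.
\end{corollary}

\begin{proof}
By Pop's theorem in birational anabelian geometry \cite{Szamuely}, every isomorphism between the absolute Galois groups of two finitely generated fields of characteristic zero is induced by an isomorphism of algebraic closures which identifies the two fields. After this identification, the statement is Theorem \ref{thm:main} for $S=\Spec\QQ$.
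\end{proof}

\end{document}
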